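# Conservation laws of ultracold alkaline-earth atoms: nonintegrability of the SU(N) Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conservation laws determine which equilibrium states an isolated quantum gas can reach. Alkaline-earth atoms in optical lattices realize the SU(N) Fermi-Hubbard model, which conserves the energy and the U(N) generators. We prove that for every $N\ge3$, every dimension and every nonzero interaction, there are no other local conserved quantities and no local dynamical symmetries. The classification needs no translation invariance, and it extends to quasi-local operators with superexponential tails. In two or more dimensions it allows any real, translation-invariant, finite-range hopping, and it also covers $N=2$, where $\eta$ pairing is the only addition. For translation-invariant, number-conserving charges whose tails merely decay faster than every power, we show that the one-body term is still trivial. The proof reduces the many-body problem to collisions of two or three atoms.

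## 1. Introduction

Ultracold alkaline-earth atoms (AEAs) interact almost independently of their nuclear spin. In an optical lattice they therefore realize the SU(N) Fermi-Hubbard model (FHM), with $N$ up to 10 [1,2]. The review by Ibarra-García-Padilla and Choudhury [3] describes the U(1) and SU(N) conservation laws of this model, and proposes generalized thermalization and hydrodynamics as future directions. Both subjects depend on whether further conservation laws exist.

For $N=2$ much is known. The chain is integrable [4,5], and Fukai proved that its known local charges are complete [6]. Futami excluded nontrivial local charges on hypercubic lattices with $d\ge2$ [7], by extending a method of Shiraishi [8]. That method has since been applied to the Bose-Hubbard chain [9] and to Holstein models [10].

For $N\ge3$, Choy and Haldane showed that the natural Bethe ansatz fails when three atoms share a site [11]. The failure of an ansatz does not by itself exclude conservation laws, and the model does have integrable sectors and towers of exact eigenstates [12]. Its nonintegrability is widely expected [13], but to our knowledge it has not been proved. Moreover, the theorems of Refs. [6–10] concern strictly local densities, whereas charges with tails are essential in integrable chains [14]. De Roeck, Hannani and Mehta recently listed the extension of their nonintegrability results to such charges as an open question [15].

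### 1.1 The SU(N) FHM and its known symmetries

We consider $N\ge2$ flavors on $\mathbb Z^d$, with

$$
H=-\sum_{x,\sigma}\sum_{a\in\Delta}t_a\,c^\dagger_{x+a,\sigma}c_{x\sigma}+\frac U2\sum_x n_x(n_x-1),\qquad n_x=\sum_\sigma c^\dagger_{x\sigma}c_{x\sigma}. \tag{1}
$$

Here $\Delta=-\Delta$ is a finite set of nonzero vectors that generates $\mathbb Z^d$. The parameters $t_a=t_{-a}$ and $U$ are real and nonzero. For $d=1$ we take $\Delta=\{\pm1\}$ and $t_{\pm1}=t$. The chain and the square, triangular and cubic lattices are all included. The dispersion is $\varepsilon(k)=-\sum_a t_a\cos(k\cdot a)$.

The Hamiltonian commutes with the U(N) generators $S_{\sigma\tau}=\sum_x c^\dagger_{x\sigma}c_{x\tau}$, and hence with the atom number $\hat N=\sum_\sigma S_{\sigma\sigma}$. The lattice is *bipartite* if there are signs $\zeta(x)$ with $\zeta(x+a)=-\zeta(x)$ for all $a\in\Delta$. For $N=2$ on such a lattice, Yang's operator $\eta^\dagger=\sum_x\zeta(x)c^\dagger_{x1}c^\dagger_{x2}$ satisfies $[H,\eta^\dagger]=U\eta^\dagger$ [16].

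### 1.2 Local and quasi-local charges

We measure distances in the maximum norm. An *extensive operator* is a formal sum

$$
Q=\sum_{x\in\mathbb Z^d}\sum_{r\ge0}Q_{x,r},\qquad \|Q_{x,r}\|\le w(r),
$$

where $Q_{x,r}$ is a polynomial in the fermion operators within distance $r$ of $x$, and $w$ decays faster than every power. We call $Q$ *local* if $w$ has finite support. We call it *superexponentially localized* if $w(r)=O(e^{-\kappa r})$ for every $\kappa$.

Additive constants are ignored. We subtract from each $Q_{x,r}$ its vacuum expectation value, and we identify sums with the same normal-ordered expansion. Commutators with $H$ are taken term by term. The equation to be solved is

$$
[H,Q]=\omega Q,\qquad \omega\in\mathbb R. \tag{2}
$$

Solutions with $\omega=0$ are conserved quantities. Nonzero solutions with $\omega\ne0$ are dynamical symmetries, which produce persistent oscillations [17].

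### 1.3 Structure of the paper

Sec. 2 states the results. In sec. 3 we show that a solution of eq. (2) is determined by its linear and quadratic terms. In sec. 4 we find the one-body term from few-atom collisions. Sec. 5 completes the proofs and treats finite lattices and Raman couplings. Sec. 6 lists open problems.

## 2. Conservation laws of the SU(N) FHM

Throughout we exclude the integrable case $(N,d)=(2,1)$.

**Theorem 1.** *Let $Q$ be a superexponentially localized solution of eq. (2).*

*(a) If $\omega=0$, there are complex numbers $\beta$ and $b_{\sigma\tau}$ such that*

$$
Q=\beta H+\sum_{\sigma,\tau}b_{\sigma\tau}S_{\sigma\tau}.
$$

*(b) If $\omega\ne0$, then $Q=0$, with one exception. For $N=2$ on a bipartite lattice, the solutions with $\omega=U$ and $\omega=-U$ are the multiples of $\eta^\dagger$ and $\eta$, respectively.*

For slower tails we obtain a partial classification.

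**Theorem 2.** *Let $Q$ be a translation-invariant extensive operator that commutes with $H$ and $\hat N$.*

*(a) For suitable $\beta$ and $b$, the operator $Q'=Q-\beta H-\sum b_{\sigma\tau}S_{\sigma\tau}$ annihilates all one-atom states.*

*(b) If $w(r)=O(e^{-\kappa r})$ for some $\kappa>0$, then $Q'$ annihilates all states with fewer than $c\,e^{c'\kappa}$ atoms. Here $c,c'>0$ depend only on $H$. For uniform nearest-neighbor hopping $t$ on the hypercubic lattice, one can take*

$$
c\,e^{c'\kappa}=\frac{e^{\kappa/4}}{4d+(N-1)|U/t|}.
$$

Three remarks explain the scope of these statements.

1. **No symmetry is assumed in Theorem 1.** The operator need not be translation invariant, SU(N) invariant, number conserving or even in the fermions. Its degree may be unbounded.

2. **The generalized Gibbs ensemble is an ordinary one.** An ensemble built from the charges in Theorem 1 has only a temperature and a matrix of flavor chemical potentials. This applies to the homogeneous SU(6) chain that models the experiment of Ref. [2].

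3. **The exact towers do not come from such a symmetry.** For $N\ge3$, the eigenstates of Ref. [12] cannot be generated by a superexponentially localized operator that satisfies eq. (2) with $\omega\neq0$ on all states.

## 3. Reduction to linear and quadratic terms

Shiraishi's method starts from the terms of longest range [8]. A quasi-local operator has no such terms, so we start from the terms of lowest degree. We retain his idea of testing the commutator on an operator whose support has been extended outward.

### 3.1 Normal-ordered kernels

For a finite set $A$ of modes $(x,\sigma)$, let $c_A^\dagger$ be the product of their creation operators in a fixed order. Let $c_A$ be its adjoint, and let $|A\rangle=c_A^\dagger|0\rangle$. We write

$$
Q=\sum_{A,B}q(A;B)\,c_A^\dagger c_B .
$$

The restriction of $q$ to $|A|=m$, $|B|=n$ is the *kernel* $q_{m,n}$. It has *degree* $m+n$ and *charge* $m-n$. Kernels and matrix elements are related by

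$$
\langle A|Q|B\rangle=q(A;B)+\sum_{\emptyset\ne C\subset A\cap B}\pm\, q(A\setminus C;B\setminus C). \tag{3}
$$

By eq. (3) and induction, the coefficients of degree $M$ in $Q_{x,r}$ are at most $C_M\|Q_{x,r}\|$ in modulus. A monomial whose sites have diameter $D$ can occur in $Q_{x,r}$ only if $r\ge D/2$, and then for at most $(2r+1)^d$ values of $x$. Hence

$$
|q(A;B)|\le C_M\sum_{r\ge D/2}(2r+1)^d\,w(r). \tag{4}
$$

Let $H_n$ be the Hamiltonian for $n$ atoms. Suppose that all kernels of charge $m-n$ and degree below $m+n$ vanish. Then $q_{m,n}$ is the matrix of $Q$ from the $n$-atom to the $m$-atom sector, and eq. (2) gives

$$
H_m\,q_{m,n}-q_{m,n}H_n-\omega\, q_{m,n}=0 . \tag{5}
$$

We will use two further facts. First, we may average each $Q_{x,r}$ over a closed subgroup of U(N), possibly weighted by a unitary character. This preserves the bound $w$ and eq. (2). In particular, the components of $Q$ of different charge solve eq. (2) separately.

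Second, let $Q$ be even in the fermions. For each mode $j$, the sums defining $[Q,c_j]$ and $[Q,c_j^\dagger]$ converge in norm. Their normal-ordered coefficients are $\pm q(A\cup\{j\};B)$ and $\pm q(A;B\cup\{j\})$. So $Q=0$ exactly when all these commutators vanish. This criterion does not refer to the vacuum, and therefore identities between even extensive operators survive a particle-hole transformation.

### 3.2 Kernels of degree three or more

Choose $\nu\in\mathbb R^d$ with $\|\nu\|_1=1$ such that $\nu\cdot a$ has a unique maximizer $a_*$ in $\Delta$. Put $t_*=t_{a_*}$ and

$$
\alpha=\nu\cdot a_*,\qquad
\gamma=\min\Big\{\frac\alpha2,\ \min_{a\in\Delta\setminus\{a_*\}}(\alpha-\nu\cdot a)\Big\},\qquad
J=\sum_{a\in\Delta}|t_a|+\frac{N-1}{2}|U| .
$$

All three numbers are positive.

**Lemma 1.** *Let $q$ be a kernel of degree $M\ge3$ with $|q(A;B)|\le Ce^{-\kappa D}$, where $\kappa>0$ and $D$ is the diameter. Suppose that eq. (5) holds at every $(A;B)$ that is not concentrated on one site. If $|t_*|e^{\gamma\kappa}>MJ+|\omega|$, then $q=0$.*

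*Proof.* Regard $Z=(A;B)$ as a configuration of $M$ points $x_1,\dots,x_M$, and define

$$
G(Z)=\frac1{M-1}\sum_{j=1}^M\Big(\max_i\nu\cdot x_i-\nu\cdot x_j\Big).
$$

Since $0\le G\le D$, the number $\mathcal S=\sup_Ze^{\kappa G(Z)}|q(Z)|$ is finite.

Given $Z$, pick a point that maximizes $\nu\cdot x_i$ and call it the leader. Move it by $a_*$. It lands on a site that holds no other point, so the new configuration $Z'$ obeys the Pauli principle and is not concentrated on one site. Also $G(Z')=G(Z)+\alpha$.

Eq. (5) at $Z'$ involves $q(Z')$ and the values $q(Z'')$, where $Z''$ differs from $Z'$ by one hop. There are two kinds of hop.

- The leader moves by $-a$, with $a\in\Delta$. It still maximizes $\nu\cdot x_i$, so $G(Z'')=G(Z)+\alpha-\nu\cdot a$. For $a=a_*$ we recover $Z$, with coefficient $\pm t_*$. Otherwise $G(Z'')\ge G(Z)+\gamma$.
- Another point moves. It cannot overtake the leader, so $G(Z'')\ge G(Z)+\alpha-\alpha/(M-1)$. This is at least $G(Z)+\gamma$ because $M\ge3$.

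Thus every term except $\pm t_*q(Z)$ has $G\ge G(Z)+\gamma$. The moduli of the hopping coefficients add up to at most $M\sum_a|t_a|$. The diagonal coefficient is bounded by $M(N-1)|U|/2+|\omega|$. Therefore

$$
|t_*|\,\mathcal S\le(MJ+|\omega|)\,e^{-\gamma\kappa}\,\mathcal S ,
$$

and $\mathcal S=0$. ∎

For a superexponentially localized operator, eq. (4) allows $\kappa$ to be arbitrarily large. Applying Lemma 1 to a nonzero kernel of least degree gives the following.

**Corollary 1.** *A superexponentially localized solution of eq. (2) vanishes if its kernels of degree one and two vanish.*

### 3.3 Kernels of degree two

Let $(T_a\phi)(x)=\phi(x+a)$ on $\ell^\infty(\mathbb Z^d)$.

**Lemma 2.** *Let $\psi_r\in\ell^\infty(\mathbb Z^d)$, for $r\in\mathbb Z^d$, satisfy $\|\psi_r\|_\infty=O(e^{-\kappa|r|})$ for every $\kappa$. Suppose that, for a fixed sign and bounded numbers $v_r$,*

$$
\sum_{a\in\Delta}t_a(1\pm T_a)\psi_{r-a}=v_r\psi_r\quad\text{for all } r. \tag{6}
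$$

*Then $(1\pm T_a)\psi_r=0$ and $v_r\psi_r=0$ for all $a\in\Delta$ and all $r$.*

*Proof.* Put $X=1\pm T_{a_*}$ and $\|\psi\|_\kappa=\sup_re^{\kappa\nu\cdot r}\|\psi_r\|_\infty$. Eq. (6) at $r+a_*$ expresses $t_*X\psi_r$ through functions $\psi_{r'}$ with $\nu\cdot r'\ge\nu\cdot r+\gamma$. Hence

$$
\|X\psi\|_\kappa\le Ce^{-\gamma\kappa}\|\psi\|_\kappa ,
$$

with $C$ independent of $\kappa>0$ and of $\psi$. The family $X\psi$ also solves eq. (6), so this bound can be iterated. Since $\kappa$ is arbitrary, $\|X^p\psi_r\|_\infty^{1/p}\to0$ as $p\to\infty$.

Fix $r$ and $x$, and consider the bounded sequence $g(j)=\psi_r(x+ja_*)$. Its Fourier transform $\hat g$ is a distribution on the circle, on which $X$ acts as multiplication by $1\pm e^{i\theta}$. Let $\varphi$ be a smooth function supported away from the zero of this multiplier. The Fourier coefficients of $\varphi/(1\pm e^{i\theta})^p$ have $\ell^1$ norm at most $C_\varphi^p$, as one sees by bounding two derivatives. Thus

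$$
|\langle\hat g,\varphi\rangle|\le C_\varphi^p\,\|X^pg\|_\infty\longrightarrow0 .
$$

So $\hat g$ is supported at that single zero, and $g(j)$ is $(\mp1)^j$ times a polynomial. Boundedness makes the polynomial constant. Therefore $X\psi_r=0$.

It follows that $(1\pm T_{-a_*})\psi_r=0$ as well, so $a_*$ and $-a_*$ can be deleted from the sum in eq. (6). The argument used only that $\Delta$ is a finite symmetric set of nonzero vectors. We repeat it, choosing $\nu$ anew, until no vectors remain. Eq. (6) then reads $v_r\psi_r=0$. ∎

## 4. Few-atom collisions and the one-body term

In this section $Q$ satisfies the hypotheses of Theorem 2. Its kernel $q_{1,1}$ acts on plane waves as an $N\times N$ matrix $q(k)$, which is smooth and periodic by eq. (4).

**Proposition 1.** *There are a number $\beta$ and a constant matrix $b$ such that $q(k)=\beta\,\varepsilon(k)\mathbb 1+b$.*

The guiding idea is familiar from field theory: a higher conserved charge prevents collisions from redistributing momenta [18]. We first prove a lattice version that needs no scattering theory.

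### 4.1 Conserved charges on an energy shell

Fix a total momentum $K$ and consider bounded functions of $n$ positions with

$$
\psi(x_1+y,\dots,x_n+y)=e^{iK\cdot y}\psi(x_1,\dots,x_n).
$$

Norms and scalar products are computed by summing over configurations with $x_n=0$. Let $\delta$ equal $e^{iK\cdot x_1}$ when all positions coincide, and zero otherwise. Then $\langle\delta,\psi\rangle=\psi(0)$.

We will use two sectors: all such functions for $n=2$, and the symmetric ones for $n=3$. In each sector, $H$ and a flavor average of $Q$, again denoted $Q$, act as commuting operators. They are defined on bounded functions by eqs. (3) and (4). Also $\langle H\psi,\phi\rangle=\langle\psi,H\phi\rangle$ whenever $\psi$ is bounded and $\phi\in\ell^1$.

Fix a real affine function $\lambda$. A bounded $\psi$ is a *wave with data* $(E,F)\in\mathbb R\times\mathbb C$ if

$$
(H-E)\psi=\delta,\qquad \psi(0)=\lambda(E),\qquad (Q-F)\psi\in\ell^1. \tag{7}
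$$

**Lemma 3.** *At most countably many energies $E$ carry two waves with different values of $F$. Consequently, along a smooth family of data $(E,F)$ parametrized by an open set, $dF$ is a multiple of $dE$ wherever $dE\ne0$.*

*Proof.* Call $E$ exceptional if it carries waves $\psi_1,\psi_2$ with $F_1\ne F_2$. For such $E$, put

$$
\phi_E=\frac{(Q-F_1)\psi_1-(Q-F_2)\psi_2}{F_2-F_1}\in\ell^1 .
$$

Since $H$ and $Q$ commute, $(H-E)\phi_E=\delta$. Pairing with $\psi_1$ gives

$$
\phi_E(0)=\langle(H-E)\psi_1,\phi_E\rangle=\langle\psi_1,\delta\rangle=\lambda(E).
$$

For two distinct exceptional energies we then have

$$
(E-E')\langle\phi_{E'},\phi_E\rangle=\langle\delta,\phi_E\rangle-\langle\phi_{E'},\delta\rangle=\lambda(E)-\lambda(E').
$$

So $\langle\phi_{E'},\phi_E\rangle$ always equals the slope of $\lambda$. Differences $\phi_E-\phi_{E'}$ taken over disjoint pairs of energies are therefore mutually orthogonal. They are nonzero, because $\phi_E=\phi_{E'}$ would imply $(E-E')\phi_E=0$ and hence $\delta=0$. Since $\ell^2$ is separable, the exceptional set is countable.

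For the last claim, use $E$ as one of the local coordinates on the family. If $F$ had a nonzero derivative along another coordinate, a whole interval of energies would be exceptional. ∎

### 4.2 Two-body collisions

Fix an orthonormal flavor basis and average $Q$ over the diagonal unitary matrices. The result conserves each flavor population, and its one-body term consists of the diagonal entries $f_\sigma(k)$ of $q(k)$.

For two atoms of flavors $\sigma\ne\tau$, take

$$
\psi(x_1,x_2)=U^{-1}e^{i(k\cdot x_1+p\cdot x_2)},\qquad k+p=K .
$$

The two-body kernel of $Q$ maps $\psi$ to a function that decays faster than every power of $|x_1-x_2|$. Hence eq. (7) holds with

$$
\lambda=1/U,\qquad E=\varepsilon(k)+\varepsilon(p),\qquad F=f_\sigma(k)+f_\tau(p).
$$

Write $v=\nabla\varepsilon$. At fixed $K$, we have $dE\ne0$ whenever $v(k)\ne v(p)$. Such pairs $(k,p)$ are dense.

**Flavor dependence.** Exchanging $k$ and $p$ preserves $K$ and $E$. Suppose that it changed $F$ at some pair with $v(k)\ne v(p)$. By continuity it would do so for an interval of energies at fixed $K$, contrary to Lemma 3. Therefore

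$$
f_\sigma(k)-f_\sigma(p)=f_\tau(k)-f_\tau(p)\quad\text{for all }k,p .
$$

The matrix $q(k)-q(p)$ thus has equal diagonal entries in every orthonormal basis, so it is a multiple of the identity. We conclude that $q(k)=f(k)\mathbb 1+b$. After subtracting $\sum b_{\sigma\tau}S_{\sigma\tau}$ from $Q$, we may assume $b=0$.

**Dimensions $d\ge2$.** The remaining step is a classification of collisional invariants, as in kinetic theory [19]. By Lemma 3, $\nabla f(k)-\nabla f(p)$ is a multiple of $v(k)-v(p)$ whenever the latter is nonzero.

Fix $k_1,k_2$ with $v(k_1)\ne v(k_2)$. We can then choose $\beta\in\mathbb C$ and $u\in\mathbb C^d$ such that $g=\nabla f-\beta v-u$ vanishes at both points. Suppose that $v(k)$ lies off the line through $v(k_1)$ and $v(k_2)$. Then $g(k)$ is a multiple of each of the independent vectors $v(k)-v(k_1)$ and $v(k)-v(k_2)$, so $g(k)=0$.

These $k$ are dense. Indeed, $\Delta$ spans $\mathbb R^d$, so any component of $v$ normal to the line is a nonconstant trigonometric polynomial. Hence $g=0$ everywhere. Averaging over the Brillouin zone gives $u=0$, so $f=\beta\varepsilon+\text{const}$. This proves Proposition 1 for $d\ge2$.

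### 4.3 Three-body collisions in the chain

Now let $d=1$ and $N\ge3$. We average $Q$ over U(N), which leaves $f$ unchanged. By Schur's lemma, $Q$ acts only on the spatial factor of a state with totally antisymmetric flavor part. This spatial factor is symmetric. Three-atom states of this kind exist because $N\ge3$. On them,

$$
H=\sum_j\varepsilon(\hat p_j)+U\sum_{i<j}\delta_{x_i,x_j},\qquad
Q=\sum_jf(\hat p_j)+\sum_{i<j}W_{ij}+W_{123}.
$$

Here $\hat p_j$ is the momentum of atom $j$. The kernels $W$ decay faster than every power of their diameter.

**The Bethe function.** Take real $k_1,k_2,k_3$ with distinct sines. Put

$$
K=\sum_jk_j,\qquad E=-2t\sum_j\cos k_j,\qquad F=\sum_jf(k_j).
$$

With $u=U/t$ and $s_j=2i\sin k_j$, define on all of $\mathbb Z^3$

$$
\Phi(x)=\sum_{\pi\in S_3}\Gamma_\pi\,e^{i\sum_jk_{\pi(j)}x_j},\qquad
\Gamma_\pi=\prod_{i<j}\Big(1+\frac{u}{s_{\pi(j)}-s_{\pi(i)}}\Big).
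$$

Let $\Psi$ be the symmetric function that equals $\Phi$ on $x_1\le x_2\le x_3$. Haldane and Choy found that $\Psi$ fails to be an eigenfunction at triple occupancy [11]. We need the exact size of this failure, so we rederive it:

$$
\Psi(0)=6,\qquad (H-E)\Psi=\rho\,\delta,\qquad \rho=\frac{12U^2}{E-2t\cos K}. \tag{8}
$$

Let $e_j$ be the unit vectors, and define

$$
D_j\Phi(x)=\Phi(x+e_j)-\Phi(x-e_j),\qquad C_j\Phi(x)=\Phi(x+e_j)+\Phi(x-e_j).
$$

Pair the permutations that differ by exchanging positions $j$ and $j+1$. The identity $(1+u/z)(z-u)+(1-u/z)(-z-u)=0$ then gives

$$
(D_{j+1}-D_j)\Phi=u\Phi\quad\text{whenever }x_j=x_{j+1}. \tag{9}
$$

The function $\Phi$ solves the free Schrödinger equation everywhere, so $(H-E)\Psi=0$ where all positions differ. At an ordered configuration with a single coincidence $x_j=x_{j+1}$, we have $(H-E)\Psi=-t(D_{j+1}-D_j-u)\Phi=0$. At the origin,

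$$
\begin{aligned}
\rho&=t\Big[\sum_jC_j\Phi(0)-3\Phi(e_3)-3\Phi(-e_1)+3u\Phi(0)\Big]\\
&=\frac t2\Big[3C_2\Phi(0)-\sum_jC_j\Phi(0)\Big].
\end{aligned}
$$

The second line uses $(D_3-D_1)\Phi(0)=2u\Phi(0)$, which follows from eq. (9).

Adding the two amplitudes with $\pi(2)=j$ gives

$$
\sum_{\pi(2)=j}\Gamma_\pi=2+\frac{u^2}{V_j},\qquad V_j=\prod_{l\ne j}(\sin k_j-\sin k_l).
$$

Since $\sum_j1/V_j=0$, we obtain $\Phi(0)=6$ and $\rho=3tu^2\sum_j\cos k_j/V_j$. Over a common denominator, the last sum is

$$
\frac{\sin(k_1-k_2)+\sin(k_2-k_3)+\sin(k_3-k_1)}{\prod_{i<j}(\sin k_j-\sin k_i)}
=\frac{-1}{2\prod_{i<j}\cos\frac{k_i+k_j}2}
=\frac{-2}{\cos K+\sum_j\cos k_j}.
$$

The denominators are nonzero because the sines are distinct. This proves eq. (8).

**Action of $Q$ on a pair.** Let $\chi$ be the analogous two-atom Bethe function, with momenta $k_1,k_2$. It is an exact eigenfunction of $H$. We claim that

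$$
\xi=\big(Q-f(k_1)-f(k_2)\big)\chi=0 .
$$

The function $\xi$ solves the same Schrödinger equation as $\chi$. It tends to zero as $x_2-x_1\to\infty$, by the decay of the kernels. Write $\xi=e^{i(k_1+k_2)(x_1+x_2)/2}g(x_2-x_1)$ and $\theta=(k_2-k_1)/2$. The distinct sines imply $\cos\frac{k_1+k_2}2\ne0$ and $\sin\theta\ne0$. The Schrödinger equation therefore becomes

$$
g(r+1)+g(r-1)=2\cos\theta\;g(r),\qquad r\ge1 .
$$

Its solutions on $r\ge0$ are combinations of $e^{\pm i\theta r}$, and only the zero solution tends to zero. Since $\xi$ is symmetric, the claim follows.

**Action of $Q$ on three atoms.** Take $x_1\le x_2\le x_3$ and $D=x_3-x_1$. One of the two gaps is at least $D/2$. Assume $x_3-x_2\ge D/2$; the other case is the same with atom 1 as the distant atom.

On the region $\{y:y_1,y_2\le y_3\}$, the function $\Psi$ agrees with a bounded function

$$
\tilde\Psi(y)=\sum_{j=1}^3\beta_j\,\chi_j(y_1,y_2)\,e^{ik_jy_3}.
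$$

Here the $\beta_j$ are constants, and $\chi_j$ is the pair Bethe function with the two momenta other than $k_j$. Put $\tilde Q=\sum_jf(\hat p_j)+W_{12}$. The pair result gives $(\tilde Q-F)\tilde\Psi=0$, so

$$
(Q-F)\Psi(x)=\tilde Q(\Psi-\tilde\Psi)(x)+(W_{13}+W_{23}+W_{123})\Psi(x).
$$

In the first term an atom must move by at least $D/4$ to leave the region of agreement. The second term involves only kernel entries of diameter at least $D/2$. Both terms therefore decay faster than every power of $D$. Up to translation there are $O(D+1)$ configurations of diameter $D$, so $(Q-F)\Psi\in\ell^1$.

**Conclusion.** By eq. (8), $\Psi/\rho$ is a wave with data $(E,F)$ for

$$
\lambda(E)=\frac{E-2t\cos K}{2U^2}.
$$

At fixed $K$ this function is real and affine, so Lemma 3 applies. Since the sines are distinct, $dE\ne0$ on the plane $\sum_jk_j=K$. Thus $dF$ is a multiple of $dE$ on that plane, which means

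$$
\det\begin{pmatrix}1&1&1\\ \sin k_1&\sin k_2&\sin k_3\\ f'(k_1)&f'(k_2)&f'(k_3)\end{pmatrix}=0 .
$$

This holds for every triple with distinct sines. Fixing $k_1,k_2$ and varying $k_3$ gives $f'(k)=c_0+c_1\sin k$, for all $k$ by continuity. Periodicity forces $c_0=0$. Hence $f=\beta\varepsilon+\text{const}$, and Proposition 1 is proved. ∎

## 5. Classification of charges and dynamical symmetries

### 5.1 Superexponential tails: proof of Theorem 1

We treat each charge separately. Taking the adjoint reverses both the charge and $\omega$, so it suffices to consider nonnegative charges. Components of charge three or more vanish by Corollary 1.

**Charge zero.** For fixed flavors, put $\psi_r(x)=q_{1,1}(x+r,\sigma;x,\tau)$. Eq. (5) becomes eq. (6) with the minus sign and $v_r=-\omega$. By Lemma 2, $q_{1,1}$ is translation invariant and $\omega q_{1,1}=0$.

If $\omega\ne0$, Corollary 1 gives $Q=0$. If $\omega=0$, it shows that $Q$ minus any of its translates vanishes. So $Q$ is translation invariant, and Proposition 1 applies. The operator $Q-\beta H-\sum b_{\sigma\tau}S_{\sigma\tau}$ then has no quadratic term, and it vanishes by Corollary 1.

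**Charge one.** Let $\sum f_{x\sigma}c^\dagger_{x\sigma}$ be the linear part of $Q$. Its commutator with $H$ is a linear term plus

$$
U\sum_x\sum_{\sigma\ne\tau}f_{x\sigma}\,c^\dagger_{x\sigma}c^\dagger_{x\tau}c_{x\tau}. \tag{10}
$$

The cubic part of eq. (2) says that $H_2q_{2,1}-q_{2,1}H_1-\omega q_{2,1}$ equals minus the kernel of (10). That kernel is supported on single-site configurations, which Lemma 1 does not use. Hence $q_{2,1}=0$, and so (10) vanishes. Since $U\ne0$ and $N\ge2$, we get $f=0$. Corollary 1 gives $Q=0$.

**Charge two.** Suppose $Q\ne0$. By Corollary 1, $q_{2,0}\ne0$. View this kernel as an antisymmetric wave function, and put $\psi_r(x)=q_{2,0}(x+r,\sigma;x,\tau)$. Eq. (5) becomes eq. (6) with the plus sign and $v_r=U\delta_{r,0}-\omega$. Lemma 2 gives

$$
\psi_r(x+a)=-\psi_r(x)\quad(a\in\Delta),\qquad (U\delta_{r,0}-\omega)\psi_r=0 . \tag{11}
$$

So the lattice is bipartite and $\omega\in\{0,U\}$.

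We now apply the same conclusion to holes in the filled lattice. The particle-hole automorphism $\Theta(c_{x\sigma})=\zeta(x)c^\dagger_{x\sigma}$ satisfies

$$
\Theta(H)=H-(N-1)U\hat N
$$

up to a constant. Therefore $\Theta(Q)^\dagger$ is another nonzero, superexponentially localized solution of charge two, with frequency $2(N-1)U-\omega$. Both frequencies must lie in $\{0,U\}$. This forces $N=2$ and $\omega=U$.

In that case, eq. (11) shows that $q_{2,0}$ is a multiple of the kernel of $\eta^\dagger$. By Corollary 1, $Q$ is the same multiple of $\eta^\dagger$. ∎

### 5.2 Slower tails: proof of Theorem 2

Part (a) is Proposition 1. For part (b), eq. (4) shows that the kernels of $Q'$ are $O(e^{-\kappa'D})$ for every $\kappa'<\kappa/2$. Apply Lemma 1 successively to $q_{2,2},q_{3,3},\dots$, with $M=2n$ and $\omega=0$. It gives $q_{n,n}=0$ as long as

$$
n<\frac{|t_*|}{2J}\,e^{\gamma\kappa/2}.
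$$

By eq. (3), $Q'$ annihilates these sectors. For uniform nearest-neighbor hopping on the hypercubic lattice, take $\nu$ along a coordinate axis. Then $\gamma=1/2$ and $2J=4d|t|+(N-1)|U|$. ∎

### 5.3 Finite lattices and Raman couplings

Let $R$ be the range of the hopping.

**Corollary 2.** *On the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, let $Q$ be a linear combination of monomials, each supported in a cube of diameter $\ell$, where $2(\ell+R)<L$. If $[H,Q]=0$, then $Q$ is a linear combination of $1$, $H$ and the $S_{\sigma\tau}$.*

*Proof.* A nonconstant normal-ordered monomial in a cube of diameter less than $L/2$ has a lift to $\mathbb Z^d$ of the same shape. The lift is unique up to translations by $L\mathbb Z^d$. Replacing each monomial by the sum of its lifts is therefore an injective map. On $Q$ this map commutes with $[H,\cdot\,]$, because the commutator increases diameters by at most $R$. Theorem 1 applies to the lift of $Q$, and injectivity gives the claim. ∎

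For $N=2$, this also determines the charges of width one and two among operators of the stated form, which Ref. [7] left unproved. In another respect Ref. [7] is more general, since it restricts the support in only one direction.

Uniform Raman couplings, as used in Ref. [20], add a term $\sum\Omega_{\sigma\tau}S_{\sigma\tau}$ to $H$, with $\Omega$ Hermitian. Zeeman fields and chemical potentials have the same form. Call the resulting Hamiltonian $H_\Omega$, and use the dressed basis in which $\Omega=\mathrm{diag}(\Omega_\sigma)$.

**Corollary 3.** *For $N\ge3$, the superexponentially localized solutions of $[H_\Omega,Q]=\omega Q$ are spanned by the $S_{\sigma\tau}$ with $\Omega_\sigma-\Omega_\tau=\omega$, together with $H$ if $\omega=0$.*

*Proof.* The component of $Q$ that changes the flavor populations by $(m_\sigma)$ solves eq. (2) with frequency $\omega-\sum_\sigma m_\sigma\Omega_\sigma$. Apply Theorem 1 to each component, and use $[H_\Omega,S_{\sigma\tau}]=(\Omega_\sigma-\Omega_\tau)S_{\sigma\tau}$. ∎

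Collective flavor precession is thus the only dynamical symmetry in this class.

## 6. Future directions

The main question left open is the full classification at a fixed exponential decay rate. Theorem 2 confines any additional charge of the type considered there to higher-body terms, but it does not exclude one. At large $U/t$, a dressed number of doubly occupied sites is known to be approximately conserved for very long times in the two-flavor model [21]. Such a quantity has no one-body term, and ruling out an exact version appears to require control of many-atom processes. Our results also do not cover charges that are quasi-local only in the Hilbert-Schmidt norm [14], and they do not prove thermalization.

Other natural targets are honeycomb and kagome lattices, trapping potentials, and flavor-dependent interactions. The proof of Lemma 1 is unaffected by bounded on-site terms that are diagonal in the occupation numbers, apart from the value of $J$. For the last two problems, the remaining task is therefore to determine which linear and quadratic terms can occur.
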